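\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\er}{\mathbb R}
\newcommand{\rn}{\mathbb R^{2n}}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\spt}{spt}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1. #2.} }

\title[A symplectic homeomorphism with non-symplectic derivative]
{A symplectic Sobolev homeomorphism with non-symplectic derivative almost everywhere}
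\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 3$ we construct a homeomorphism $f\in W^{1,n-1}_{\loc}(\rn,\rn)$ which is a uniform limit of Hamiltonian diffeomorphisms, although $Df$ is almost nowhere symplectic. Thus the Eliashberg--Gromov theorem fails for weak derivatives. We also prove that it holds in $W^{1,p}$ for $p>n$.
\end{abstract}

\maketitle

\section{Introduction}

In the 1980s Eliashberg \cite{E} and Gromov \cite{G,G2} proved that a diffeomorphism which is a uniform limit of symplectomorphisms is itself symplectic. This theorem is the reason for the following definition. Equip $\rn$ with the form $\omega=\sum dx_i\wedge dy_i$. A homeomorphism between open subsets of $\rn$ is called \emph{symplectic} if, on each relatively compact open subset, it is a uniform limit of smooth symplectic embeddings.

For a map with a weak derivative there is also an analytic way to say that it preserves $\omega$, namely that $Df$ lies in the symplectic group $\Symp(2n)$ almost everywhere. To ask for the minimal regularity in the Eliashberg--Gromov theorem is to ask when the topological condition implies the analytic one.

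\begin{ques}\label{question}
Let $f\in W^{1,p}_{\loc}(\rn,\rn)$ be a symplectic homeomorphism.
\begin{enumerate}
\item[a)] Must $Df\in\Symp(2n)$ hold almost everywhere?
\item[b)] Must it hold at least on a set of positive measure?
\end{enumerate}
\end{ques}

The two conditions serve different purposes. The topological one is the basis of $C^0$ symplectic geometry. The analytic one allows calculation with differential forms. It is used, for example, in Joksimovi\'c's solution \cite{J} of the Lipschitz version of Hofer's question on symplectic structures on spheres.

We have not seen Question~\ref{question} posed in this form. The only result on it that we know comes from the pointwise version of the Eliashberg--Gromov theorem, see \cite[Section 2.2]{HZ}.

\begin{thm}\label{pointwise}
If a symplectic homeomorphism $f$ is differentiable at $z$, then $Df(z)\in\Symp(2n)$.
\end{thm}

Homeomorphisms in $W^{1,p}_{\loc}(\rn,\rn)$ with $p>2n-1$ are differentiable almost everywhere \cite[Corollary 2.25]{HK}, so the answer is positive in that range.

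The closest earlier work concerns the analogous question for submanifolds, raised by Buhovsky and Opshtein \cite[Question 3]{BO}. If a symplectic homeomorphism restricts to a smooth embedding of a submanifold, must the restriction preserve $\omega$? They showed that it need not for symplectic discs of codimension at least four, and that it must for all submanifolds of codimension two. Coisotropic submanifolds are also rigid, see \cite{LS,HLS,BO}.

There is a similar question for orientation in place of $\omega$, due to Haj{\l}asz. In $\rn$, $n\geq 2$, the Jacobian of a $W^{1,p}$ homeomorphism cannot change sign if $p>n$, by Hencl and Mal\'y \cite{HM}. It can if $p<n$, by Campbell, Hencl and Tengvall \cite{CHT}.

We show that both parts of Question~\ref{question} have a negative answer for every finite $p$, once the dimension is large enough. For $p=2$ dimension six suffices.

\begin{thm}\label{main}
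Let $n\geq 3$. There is a homeomorphism $f$ of $\rn$ which is a uniform limit of Hamiltonian diffeomorphisms, such that $f,f^{-1}\in W^{1,n-1}_{\loc}(\rn,\rn)$ and $Df(z)\notin\Symp(2n)$ for almost every $z$.
\end{thm}

In fact, on most of a ball, symplectic homeomorphisms of this regularity can do anything that a volume preserving diffeomorphism can do.

\begin{thm}\label{lusin}
Let $n\geq 3$, let $g$ be a smooth diffeomorphism of $\rn$ with $\det Dg\equiv 1$, let $B$ be a ball and let $\eps>0$. There is a homeomorphism $f$ of $\rn$ which is a uniform limit of Hamiltonian diffeomorphisms, such that $f,f^{-1}\in W^{1,n-1}_{\loc}(\rn,\rn)$,
$$
|\{z\in B: f(z)\neq g(z)\}|<\eps\quad\text{and}\quad \|f-g\|_{W^{1,n-1}(B)}<\eps .
$$
\end{thm}

In the opposite direction we lower the exponent $2n-1$ to half the dimension.

\begin{thm}\label{rigid}
Let $n\geq 2$ and $p>n$, and let $\Omega\subset\rn$ be open. Every symplectic homeomorphism $f\in W^{1,p}_{\loc}(\Omega,\rn)$ satisfies $Df\in\Symp(2n)$ almost everywhere.
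\end{thm}

For $n\geq 3$ the critical exponent therefore lies in $[n-1,n]$. We do not decide the range $n-1<p\leq n$, see Remark~\ref{gap}.

Cardin and Viterbo \cite{CV} proved that smooth uniform limits of Poisson commuting Hamiltonians commute. This also fails for Sobolev limits.

\begin{corollary}\label{poisson}
Let $n\geq 3$, let $B\subset\rn$ be a ball and let $\eps>0$. There are smooth functions $F_k,G_k$ with $\{F_k,G_k\}\equiv 0$ which converge uniformly to functions $F,G\in W^{1,n-1}_{\loc}(\rn)$, such that $F=x_1$ and $G=y_1$ on $B$ outside a set of measure less than $\eps$.
\end{corollary}

\subsection{An outline of the construction}

Split $\rn=P\oplus Q$ into a symplectic plane and its symplectic complement, and write $z=(\zeta,w)$. Our basic non-symplectic map moves $\zeta$ along the flow of a function $K(\zeta)$ for the time $c(\ell(w))$, where $\ell$ is linear, and keeps $w$ fixed. The Hamiltonian $K(\zeta)c(\ell(w))$ moves $\zeta$ correctly, but it also moves $w$ a long way.

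To prevent this, cut a symplectic plane in $Q$ with coordinate $\ell$ into small squares. Replace $c(\ell)$ by a function which is constant on most of each square and vanishes near the grid. Then $w$ stays in its square. Decomposing into small cells at the price of an exceptional set of small measure is an idea of Katok \cite{K}. However, this exceptional set surrounds a hypersurface, and the error is large in $W^{1,1}$.

The main observation is that $Q$ has linear symplectic coordinates $(u_j,v_j)$, $j=1,\dots,n-1$, in which \emph{every} $u_j$ is as close to $\ell$ as we like. The value of $\ell$ can then be read from any one of $n-1$ Poisson commuting planes. We fail only if $w$ is near the grid in all of them at once. The product of the grids has codimension $n-1$, so it has zero $W^{1,n-1}$ capacity. Functions supported in the cells of a grid, and products of grids, are familiar from results on symplectic rigidity, see \cite{EP,OS}.

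This writes a Sobolev-small perturbation of the basic map as a Hamiltonian diffeomorphism followed by a few non-symplectic maps with tiny displacement. We treat these maps in the same way and iterate. As in \cite{BO}, the limit is a homeomorphism because we control the maps and their inverses in turn.

Section~\ref{words} introduces the bookkeeping for the iteration, Section~\ref{block} contains the basic construction, and Sections~\ref{refine} and \ref{limit} carry out the iteration. Section~\ref{positive}, which proves Theorem~\ref{rigid}, is independent of them.

\section{Preliminaries}

Until the end of Section~\ref{limit} we assume that $n\geq 3$ and put $m=n-1$. We write $B_r$ for the open ball of radius $r$ about the origin, and $C^\infty_b$ for the smooth functions which are bounded together with all their derivatives. Compositions are written as products. The \emph{displacement} of a homeomorphism $u$ of $\rn$ is $\Delta(u)=\sup_z|u(z)-z|$. Clearly
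$$
\Delta(u^{-1})=\Delta(u)\quad\text{and}\quad \Delta(uv)\leq\Delta(u)+\Delta(v).
$$

\subsection{A metric on Sobolev homeomorphisms}
Let $\D$ be the group of diffeomorphisms $g$ of $\rn$ with $\det Dg\equiv 1$ and $g-\id\in C_b^\infty$. Its elements are bi-Lipschitz. For homeomorphisms $g,h$ which lie in $W^{1,m}_{\loc}$ together with their inverses we set
$$
\sigma_0(g,h)=\sum_{j=1}^\infty 2^{-j}\min\Bigl\{1,\ \|g-h\|_{W^{1,m}(B_j)}+|B_j\cap\{g\neq h\}|\Bigr\}
$$
and $\sigma(g,h)=\sigma_0(g,h)+\sigma_0(g^{-1},h^{-1})$. By $\sigma'\leq\sigma$ we denote the metric defined in the same way without the terms $|B_j\cap\{g\neq h\}|$.

\begin{lemma}\label{continuity}
For $a,b\in\D$ the map $g\mapsto agb$ is $\sigma$-continuous on $\D$.
\end{lemma}

\begin{proof}
Let $\sigma(g_k,g)\to 0$ and put $Z_k=B_j\cap\{ag_kb\neq agb\}$. Then $|Z_k|=|b(Z_k)|\to 0$. The derivatives of $ag_kb$ and $agb$ agree almost everywhere on $B_j\setminus Z_k$, and
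$$
\int_{Z_k}|D(ag_kb)-D(agb)|^m\leq C\int_{b(Z_k)}\bigl(|Dg_k|^m+|Dg|^m\bigr)\to 0 .
$$
The maps themselves converge in $L^m(B_j)$, since $a$ is Lipschitz. The same argument applies to the inverses.
\end{proof}

\subsection{Fibred maps}
Let $P\subset\rn$ be a two-dimensional subspace on which $\omega$ does not vanish, and let $Q$ be its $\omega$-orthogonal complement. We write $z=(\zeta,w)\in P\times Q$ and $Q_R=Q\cap B_R$.

We consider functions $H_t(\zeta,w)$, $t\in[0,1]$, which are of class $C_b^\infty$ in $(t,\zeta,w)$ on each interval of some finite partition of $[0,1]$. For each fixed $w$ such a function is a Hamiltonian on the plane $(P,\omega)$. The resulting planar flows form an isotopy $E^t\in\D$ which preserves $w$. We say that $H$ \emph{generates $E^t$ along $P$}, and we call $E^1$ a \emph{fibred map}. In general it is not symplectic.

\begin{definition}
The fibred map $E^1$ is \emph{carried} by a closed set $S\subset P$ if $H_t(\zeta,w)=0$ for $\zeta\notin S$. It has \emph{width} $d>0$ if it is carried by a set whose connected components have diameter at most $d$.
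\end{definition}

A map carried by $S$ fixes the points with $\zeta\notin S$ and keeps any other $\zeta$ in its component of $S$. Hence, if these components have diameter at most $d$, then
\begin{equation}\label{carried}
\Delta(g)\leq d\quad\text{for every product $g$ of maps carried by $S$.}
\end{equation}

The usual rules for Hamiltonians apply for each $w$. If $H$ and $G$ generate $E^t$ and $T^t$ along $P$, and $A$ is a fibred map for the same $P$, then
\begin{equation}\label{rules}
\begin{aligned}
E^tT^t\quad&\text{is generated by}\quad H_t+G_t\circ(E^t)^{-1},\\
(E^t)^{-1}T^t\quad&\text{is generated by}\quad (G_t-H_t)\circ E^t,\\
AE^tA^{-1}\quad&\text{is generated by}\quad H_t\circ A^{-1}.
\end{aligned}
\end{equation}
In particular the inverse of a map of width $d$ has width $d$. We put
$$
N_R(H)=\sup\bigl\{|H_t|+|\nabla_\zeta H_t| :\ t\in[0,1],\ \zeta\in P,\ w\in Q_R\bigr\},
$$
and $N(H)$ denotes the same supremum over all $w\in Q$.

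If two maps preserving $w$ agree on $P\times Q_R$, then so do their inverses. Therefore for each $P$ and $\eps>0$ there is $R=R(P,\eps)$ such that for $g,h\in\D$ preserving $w$
\begin{equation}\label{tail}
g=h\ \text{ on }P\times Q_R\quad\Longrightarrow\quad\sigma(g,h)<\eps/2 .
\end{equation}

\subsection{Factorization lemmata}
The first lemma is the standard fragmentation argument, as in \cite{B}, with $w$ as a parameter.

\begin{lemma}\label{fragment}
For every $P$ and $d>0$ there is $\tau(P,d)>0$ with the following property. If $H$ generates $E^t$ along $P$ and $N(H)\leq\tau(P,d)$, then $E^1$ is a product of four fibred maps of width $d$.
\end{lemma}

\begin{proof}
Take a smooth periodic partition of unity $\chi_1,\dots,\chi_4$ on $P$ and $0<\kappa\leq d/4$ such that each $\spt\chi_i$ is a union of squares of diameter at most $d/2$ with mutual distances greater than $2\kappa$. Let $T_i^t$ be generated by $(\chi_1+\dots+\chi_i)H$, and let $T_0^t=\id$. If $N(H)$ is small enough, depending only on the partition, then $\Delta(T_i^t)\leq\kappa$ for all $i$ and $t$.

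By \eqref{rules} the isotopy $(T_{i-1}^t)^{-1}T_i^t$ is generated by $(\chi_iH_t)\circ T_{i-1}^t$. This function vanishes unless $\dist(\zeta,\spt\chi_i)\leq\kappa$. So the maps $(T_{i-1}^1)^{-1}T_i^1$ have width $d$, and their product is $T_4^1=E^1$.
\end{proof}

The second lemma is a version of the well-known splitting of volume preserving maps into two-dimensional ones, compare \cite{FS}.

\begin{lemma}\label{factor}
Let $g$ be a smooth diffeomorphism of $\rn$ with $\det Dg\equiv 1$ and let $Z\subset\rn$ be compact. Then $g$ agrees on $Z$ with a product of fibred maps of finite width.
\end{lemma}

\begin{proof}
The maps $z\mapsto tg(0)+(g(tz)-g(0))/t$ join $Dg(0)$ to $g$, and $\mathrm{SL}(2n,\er)$ is connected. So $g$ is joined to the identity by a smooth volume preserving isotopy.

Suppose first that $g$ moves all points parallel to a symplectic plane $P$. The linear maps of determinant one with this property form a connected group, so the whole isotopy can be chosen to have it. Its velocity field is then Hamiltonian on each plane parallel to $P$. Cutting off the Hamiltonian away from the trajectories of $Z$, we obtain a fibred map of finite width equal to $g$ on $Z$. Thus it suffices to factor a general $g$ into diffeomorphisms of this special kind.

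The velocity field of the isotopy is divergence free, so it corresponds to an exact $(2n-1)$-form. Cutting off a primitive, we can make the isotopy compactly supported without changing $g$ on $Z$. Choose a basis with $\omega(e_i,e_{i+1})\neq 0$ for all $i<2n$, and use the corresponding coordinates and Euclidean norm. After subdividing the isotopy we may assume that $|Dg-I|\leq\frac12$ in the operator norm.

For $1\leq i\leq 2n-2$ the map $\Phi_i=(g_1,\dots,g_i,z_{i+1},\dots,z_{2n})$ satisfies the same bound. Hence it is a diffeomorphism whose Jacobian lies between two positive constants. Let $M_i$ be the diffeomorphism which replaces the coordinate $z_{i+1}$ by
$$
\int_0^{z_{i+1}}\det D(\Phi_i^{-1})(z_1,\dots,z_i,s,z_{i+2},\dots,z_{2n})\,ds .
$$
Put $G_i=M_i\Phi_i$, $G_0=\id$ and $G_{2n-1}=g$. All these maps have Jacobian one, and $G_i$ differs from $G_{i-1}$ only in the components $i$ and $i+1$. So $G_iG_{i-1}^{-1}$ moves points parallel to the symplectic plane spanned by $e_i$ and $e_{i+1}$, and $g$ is the product of these maps.
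\end{proof}

\section{Words and their variants}\label{words}

During the iteration we must remember how a map was factored, and how far later changes of the factors can move it.

\begin{definition}
A \emph{Hamiltonian letter} is the time-one map of the usual Hamiltonian flow of a function in $C_b^\infty(\rn)$. A \emph{fibred letter} is a fibred map, for any plane $P$, together with a specified width. A \emph{word} $W$ is a finite sequence of letters, and $[W]\in\D$ is their product.

A \emph{variant} of $W$ is any product obtained by keeping the Hamiltonian letters and replacing each fibred letter, of width $d$ say, by an arbitrary homeomorphism of displacement at most $2d$. The set of variants is denoted by $\V(W)$, and the \emph{radius} of $W$ is
$$
\rho(W)=\sup\bigl\{\|u-[W]\|_\infty:\ u\in\V(W)\bigr\}.
$$
We call $W$ an \emph{$\eps$-model} of $g\in\D$ if $\sigma([W],g)<\eps$ and $\rho(W)<\eps$.
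\end{definition}

The set $\V(W)$ contains $[W]$. It also contains a Hamiltonian diffeomorphism, obtained by replacing all fibred letters by the identity. Reversing the order of the letters and inverting them gives a word $W^{-1}$, whose variants are the inverses of the variants of $W$.

For the concatenation of two words we have
\begin{equation}\label{concat}
\rho(W_1W_2)\leq\rho(W_1)+\Lip([W_1])\,\rho(W_2),
\end{equation}
as we see by comparing a variant $u_1u_2$ with $[W_1]u_2$. If $W_1$ consists of $k$ fibred letters of width $d$, then $\Delta(u_1)\leq 2kd$ and $\Delta([W_1])\leq kd$. In that case we also have
\begin{equation}\label{prefix}
\rho(W_1W_2)\leq 3kd+\rho(W_2).
\end{equation}

\begin{lemma}\label{product}
Let $g_1,\dots,g_k\in\D$. For each $i$ let $\mathcal W_i$ be a family of words which contains an $\eps$-model of $g_i$ for every $\eps>0$. Then for every $\eps>0$ there are $W_i\in\mathcal W_i$ such that $W_1\cdots W_k$ is an $\eps$-model of $g_1\cdots g_k$.
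\end{lemma}

\begin{proof}
We choose $W_1,W_2,\dots$ in this order. At the $i$-th stage the maps $a=[W_1\cdots W_{i-1}]$ and $b=g_{i+1}\cdots g_k$ are known. By Lemma~\ref{continuity} we can choose $W_i$ so that $\sigma(a[W_i]b,ag_ib)<\eps/k$ and $\Lip(a)\rho(W_i)<\eps/k$. The claim follows from the triangle inequality and \eqref{concat}.
\end{proof}

\section{Construction of a model of a shear}\label{block}

Let $K\in C_b^\infty(P)$ have the Hamiltonian flow $\varphi_K^t$ in $P$, and let $h\in C_b^\infty(Q)$. The function $K(\zeta)h(w)$ generates the fibred map
$$
E_K[h](\zeta,w)=\bigl(\varphi_K^{h(w)}(\zeta),w\bigr),
$$
and $E_K[h_1]E_K[h_2]=E_K[h_1+h_2]$. We call $E_K[h]$ a \emph{shear} if $h=c\circ\ell$, where $c\in C_b^\infty(\er)$ and $\ell$ is a non-zero linear function on $Q$.

\begin{prop}\label{shear}
For every $\eps>0$ the shear $E_K[c\circ\ell]$ has an $\eps$-model $W$ such that $[W]=E_K[h]$ for some $h\in C_b^\infty(Q)$.
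\end{prop}

\begin{proof}
Put $R=R(P,\eps)$ and $d=\eps/(4(m+4))$. Fix $\tau>0$ with
\begin{equation}\label{deftau}
\tau\sup(|K|+|\nabla K|)\leq\tau(P,d).
\end{equation}
We shall choose three more small parameters $\eta$, $s$ and $\delta$, in this order.

\step{1}{The coordinates}
The space $Q$ has dimension $2m$. Take linear coordinates on it with $\omega|_Q=\sum_{j=1}^m da_j\wedge db_j$ and $a_1=\ell$. Set
$$
\begin{aligned}
u_1&=a_1, & v_1&=b_1-(b_2+\dots+b_m)/\eta,\\
u_j&=a_1+\eta a_j,\qquad & v_j&=b_j/\eta\qquad\text{for }j=2,\dots,m.
\end{aligned}
$$
Then $\sum du_j\wedge dv_j=\omega|_Q$. So $Q=P_1\oplus\dots\oplus P_m$, where the $P_j$ are mutually $\omega$-orthogonal symplectic planes with coordinates $w_j=(u_j,v_j)$.

Let $\Gamma=(s\mathbb Z\times\er)\cup(\er\times s\mathbb Z)$. We fix $\eta$ and then $s$ so small that two conditions hold. First, the squares of $\Gamma$, regarded as subsets of any $P_j\subset\rn$, have diameter at most $d$. Second, for each $j$,
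\begin{equation}\label{reading}
|c(u)-c(\ell(w))|\leq\tau\quad\text{whenever }w\in Q_{R+1}\text{ and }|u-u_j(w)|\leq s.
\end{equation}

\step{2}{The Hamiltonian}
Let $0<\delta<\frac14$. Let $\beta:\er^2\to[0,\infty)$ be the convolution of $(\dist(\cdot,\Gamma)-2\delta)^+$ with a standard mollifier of radius $\delta$. It is smooth and periodic, it vanishes near $\Gamma$, and
\begin{equation}\label{beta}
|\nabla\beta|\leq 1,\qquad\beta\geq\dist(\cdot,\Gamma)-3\delta .
\end{equation}
On the square of $\Gamma$ with centre $(u^*,v^*)$ put $\alpha=c(u^*)\beta$. This defines $\alpha\in C_b^\infty(\er^2)$. We write $\alpha_j=\alpha(w_j)$, $\beta_j=\beta(w_j)$ and
$$
q=\alpha_1+\dots+\alpha_m,\qquad r=\beta_1+\dots+\beta_m .
$$

Choose a smooth $\Theta:\er\to[0,1]$ with $\Theta(t)=0$ for $t\leq\delta$, $\Theta(t)=1$ for $t\geq\sqrt\delta$, and
\begin{equation}\label{logcut}
|\Theta'(t)|\leq\frac{C}{t\log(1/\delta)}\quad\text{for }t>0.
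\end{equation}
Let $\Psi(q,r)=\Theta(r)q/r$, understood as $0$ for $r\leq\delta$. We define
$$
\theta=\Theta(r),\qquad F=\Psi(q,r),\qquad H(\zeta,w)=K(\zeta)F(w).
$$
All three are $C_b^\infty$ functions. Where $r>0$, the quotient $q/r$ is a convex combination of numbers $c(u_j^*)$ with $|u_j^*-u_j(w)|\leq s$. So \eqref{reading} gives
\begin{equation}\label{error}
|F-\theta\cdot(c\circ\ell)|\leq\tau\quad\text{on }Q_{R+1}.
\end{equation}

\step{3}{The flow of $H$}
Let $\phi$ be the time-one map of the Hamiltonian flow of $H$ on $\rn$. The Hamiltonian vector field of $H$ is $X_H=Y_0+Y_1+\dots+Y_m$, where
$$
Y_0=FX_K,\qquad Y_j=K\bigl(\Psi_q(q,r)X_{\alpha_j}+\Psi_r(q,r)X_{\beta_j}\bigr).
$$
The functions $K,\alpha_1,\beta_1,\dots,\alpha_m,\beta_m$ Poisson commute in pairs. Indeed, different planes are $\omega$-orthogonal, and $\alpha$ is locally a constant multiple of $\beta$. Hence their Hamiltonian vector fields commute and annihilate all the coefficients above. It follows that the bounded vector fields $Y_0,\dots,Y_m$ commute.

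The time-one map of $Y_0$ is $E_K[F]$. Denoting the time-one map of $Y_j$ by $A_j$, we obtain
\begin{equation}\label{flow}
E_K[F]=A_1^{-1}\cdots A_m^{-1}\phi .
\end{equation}
The field $Y_j$ is the $P_j$-component of $X_H$, so its flow is generated along $P_j$ by $H$. It is also generated along $P_j$ by
$$
H-K\,\Psi(q-\alpha_j,r-\beta_j),
$$
because the subtracted term does not depend on $w_j$. This function vanishes for $w_j\notin\spt\beta$, and each component of $\spt\beta$ lies in one square. Therefore $A_j$ is a fibred map of width $d$.

\step{4}{The word}
Take a smooth $\chi:Q\to[0,1]$, supported in $Q_{R+1}$ and equal to $1$ on $Q_R$. Put
$$
e=\chi\cdot\bigl(\theta\cdot(c\circ\ell)-F\bigr),\qquad h=e+F .
$$
By \eqref{error}, \eqref{deftau} and Lemma~\ref{fragment}, the map $E_K[e]$ is a product of four fibred maps of width $d$. By \eqref{flow},
$$
E_K[h]=E_K[e]\,A_1^{-1}\cdots A_m^{-1}\,\phi=[W],
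$$
where $W$ consists of $m+4$ fibred letters of width $d$ followed by one Hamiltonian letter. A Hamiltonian letter has radius zero. So \eqref{prefix} gives $\rho(W)\leq 3(m+4)d<\eps$ for every $\delta$.

\step{5}{The Sobolev estimate}
Write $h_\delta=\theta\cdot(c\circ\ell)$. We have $h=h_\delta$ on $Q_R$. By \eqref{tail} it remains to show that
\begin{equation}\label{goal}
\sigma\bigl(E_K[h_\delta],E_K[c\circ\ell]\bigr)\to 0\quad\text{as }\delta\to 0 .
\end{equation}
Fix $M>0$. The constants below may depend on everything except $\delta$ and $t$. If $r(w)\leq t$ and $t\geq\delta$, then \eqref{beta} gives $\dist(w_j,\Gamma)\leq 4t$ for all $j=1,\dots,m$. Hence
$$
|Q_M\cap\{r\leq t\}|\leq Ct^m\quad\text{for }t\geq\delta .
$$
In particular $|Q_M\cap\{\theta\neq 1\}|\to 0$. We also have $|\nabla r|\leq C$. Using \eqref{logcut} and splitting $[\delta,\sqrt\delta]$ into dyadic intervals, we obtain
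$$
\int_{Q_M}|\nabla\theta|^m\leq\frac{C}{\log^m(1/\delta)}\int_{Q_M\cap\{\delta\leq r\leq\sqrt\delta\}}r^{-m}\leq\frac{C}{\log^{m-1}(1/\delta)} .
$$
This tends to zero, since $m\geq 2$.

The two maps in \eqref{goal} agree where $\theta=1$, and their derivatives agree almost everywhere on that set. Elsewhere their difference is bounded by $C$ and their derivatives are bounded by $C(1+|\nabla\theta|)$. The same holds for their inverses $E_K[-h_\delta]$ and $E_K[-c\circ\ell]$. This proves \eqref{goal}.
\end{proof}

\section{Refinement of words}\label{refine}

We pass from shears to arbitrary fibred maps by Fourier expansion and Lie--Trotter splitting. The error of the splitting is kept in the word as four more letters.

\begin{prop}\label{letter}
Let $E$ be a fibred map of width $d$. For every $\eps>0$ it has an $\eps$-model all of whose variants have displacement at most $2d$.
\end{prop}

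\begin{proof}
Let $H$ generate $E^t$ along $P$, with $E^1=E$. We may suppose that $H$ vanishes for $\zeta\notin S$, where $S$ is closed and its components have diameter at most $d$. We may also suppose that $\eps\leq d/2$. Put $R=R(P,\eps)$ and $d'=\eps/24$. A small number $\tau>0$ will be fixed in Step 2.

\step{1}{Splitting into shears}
Divide $[0,1]$ into short intervals. On each of them freeze the time in $H_t$, multiply by a cut-off function of $w$ equal to $1$ on $Q_{R+1}$, and extend periodically in $w$ with a large period. The Fourier coefficients with respect to $w$ lie in $C_b^\infty(P)$ and vanish off $S$. Their $C^1$ norms decay faster than any power of the frequency. Truncating the series, we get on each interval a function
\begin{equation}\label{fourier}
\sum_{i=1}^kK_i(\zeta)\,c_i(\ell_i(w)),\qquad K_i=0\text{ off }S,
\end{equation}
whose $N_{R+1}$-distance from $H$ on that interval is less than $\tau$. Here each $c_i$ is a sine, a cosine or a constant, and $\ell_i\neq 0$.

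Now subdivide the intervals further, keeping the functions \eqref{fourier}. Set $T^0=\id$, and on each new interval $[t_0,t_1]$ put
$$
T^t=E_{K_1}[(t-t_0)c_1\circ\ell_1]\cdots E_{K_k}[(t-t_0)c_k\circ\ell_k]\;T^{t_0}.
$$
By \eqref{rules} this isotopy is generated along $P$ by a function $G$ which differs from \eqref{fourier} by $O(t_1-t_0)$ in the norm $N$. So $N_{R+1}(G-H)<2\tau$ for a fine enough subdivision. The map $T=T^1$ is a product of shears whose functions $K_i$ vanish off $S$.

\step{2}{The error of the splitting}
The isotopy $E(E^t)^{-1}T^tE^{-1}$ joins the identity to $TE^{-1}$. By \eqref{rules} it is generated by
$$
L_t=(G_t-H_t)\circ E^tE^{-1},
$$
and $N_{R+1}(L)\leq C\tau$ with $C$ depending only on $H$. Let $\chi(w)$ be the cut-off function from Step 4 of the previous proof, and let $J$ be the inverse of the fibred map generated by $\chi L$. Then $JT=E$ on $P\times Q_R$, so \eqref{tail} gives
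$$
\sigma(JT,E)<\eps/2 .
$$
We fix $\tau$ so that $C\tau\leq\tau(P,d')$. By Lemma~\ref{fragment} we have $J=[W_0]$, where $W_0$ consists of four fibred letters of width $d'$.

\step{3}{The word}
By Proposition~\ref{shear} and Lemma~\ref{product}, the map $T$ has arbitrarily good models $W_1$ such that $[W_1]$ is a product of maps carried by $S$. By Lemma~\ref{continuity} we can choose one with $\rho(W_1)<\eps/2$ and $\sigma(J[W_1],JT)<\eps/2$.

Put $W=W_0W_1$. Then $\sigma([W],E)<\eps$, and \eqref{prefix} gives $\rho(W)\leq 12d'+\rho(W_1)<\eps$. By \eqref{carried} we have $\Delta([W_1])\leq d$. So every variant of $W$ has displacement at most $4d'+d+\eps\leq 2d$.
\end{proof}

\begin{prop}\label{refinement}
For every word $W$ and every $\eps>0$ there is a word $W'$ such that
\begin{enumerate}
\item[$i)$] $\V(W')\subset\V(W)$,
\item[$ii)$] $\sigma([W'],[W])<\eps$,
\item[$iii)$] $\rho(W')<\eps$ and $\rho((W')^{-1})<\eps$.
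\end{enumerate}
\end{prop}

\begin{proof}
We apply Lemma~\ref{product} to the letters of $W$. A Hamiltonian letter serves as its own model, and for a fibred letter we use the models from Proposition~\ref{letter}. This gives an $\frac\eps2$-model $W_1$ of $[W]$. Each variant of the model of a letter of width $d$ is a homeomorphism of displacement at most $2d$. Hence $\V(W_1)\subset\V(W)$.

The same argument applied to $W_1^{-1}$ gives an $\frac\eps2$-model $W_2$ of $[W_1]^{-1}$ with $\V(W_2)\subset\V(W_1^{-1})$. Put $W'=W_2^{-1}$. Then $\V(W')\subset\V(W_1)$, which gives $i)$ and also $\rho(W')\leq 2\rho(W_1)<\eps$. Further $\rho((W')^{-1})=\rho(W_2)<\eps$. Finally $ii)$ holds because $\sigma$ is invariant under inversion.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{lusin}}\label{limit}

\subsection{Passing to the limit}

\begin{lemma}\label{converge}
Let $W_k$ be words and put $g_k=[W_k]$. Suppose that
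$$
\V(W_{k+1})\subset\V(W_k),\qquad\rho(W_k)+\rho(W_k^{-1})\to 0,\qquad\sum_k\sigma(g_k,g_{k+1})<\infty .
$$
Then the $g_k$ converge uniformly to a homeomorphism $f$ which is a uniform limit of Hamiltonian diffeomorphisms. Moreover $f,f^{-1}\in W^{1,m}_{\loc}$ and $\sigma(g_k,f)\to 0$. The same holds with $\sigma'$ in place of $\sigma$.
\end{lemma}

\begin{proof}
For $l\geq k$ we have $g_l\in\V(W_k)$. Hence $\|g_l-g_k\|_\infty\leq\rho(W_k)$ and $\|g_l^{-1}-g_k^{-1}\|_\infty\leq\rho(W_k^{-1})$. So $g_k$ and $g_k^{-1}$ converge uniformly to continuous maps. These are inverse to each other, and thus $f=\lim g_k$ is a homeomorphism.

Each $\V(W_k)$ contains a Hamiltonian diffeomorphism $\phi_k$. Since $\|\phi_k-g_k\|_\infty\leq\rho(W_k)$, also $\phi_k\to f$ uniformly.

The sequences $g_k$ and $g_k^{-1}$ are Cauchy in each $W^{1,m}(B_j)$, so they converge there to $f$ and $f^{-1}$. For the measure terms in $\sigma$ we use the inclusion $\{f\neq g_k\}\subset\bigcup_{l\geq k}\{g_l\neq g_{l+1}\}$ and its analogue for the inverses.
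\end{proof}

\subsection{Proof of Theorem~\ref{lusin} and Corollary~\ref{poisson}}
Assume that $\eps<1$ and choose $j$ with $B\subset B_j$. By Lemma~\ref{factor} there is a word $W_1$ with $[W_1]=g$ on $B$. We obtain $W_{k+1}$ from $W_k$ by Proposition~\ref{refinement}, with $2^{-j-k}\eps$ in place of $\eps$. Lemma~\ref{converge} gives a homeomorphism $f$ with $\sigma(f,[W_1])<2^{-j}\eps$. The $j$-th term of $\sigma_0$ now yields both estimates of Theorem~\ref{lusin}.

For the corollary take a linear $g$ of determinant one with $x_1\circ g=x_1$ and $x_2\circ g=y_1$. If $\phi_k\to f$ are the Hamiltonian diffeomorphisms from the theorem, then $F_k=x_1\circ\phi_k$ and $G_k=x_2\circ\phi_k$ have the required properties.\qed

\subsection{Proof of Theorem~\ref{main}}
We use the same iteration and insert a small perturbation before each refinement.

\step{1}{The perturbation}
We claim that for $g\in\D$, $k\in\mathbb N$ and $d,\gamma>0$ there is a fibred map $U$ of width $d$ with
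\begin{equation}\label{perturb}
\sigma'(gU,g)<\gamma\quad\text{and}\quad|\{z\in B_k: D(gU)(z)\in\Symp(2n)\}|<2^{-k}.
\end{equation}
Let $P$ be the $(x_1,y_1)$-plane and let $h=\sin x_2$. Let $K$ be a finite sum of radial bump functions on disjoint closed discs in $P$ of diameter at most $d$. We can choose the discs and the bumps so that the set $O=\{dK\wedge dh\neq 0\}$ satisfies $|B_k\setminus O|<2^{-k}$.

The maps $U^t=E_K[th]$ have width $d$, and they preserve $O$ and the volume. With the convention $\omega(X_K,\cdot)=-dK$ we have $(U^t)^*\omega=\omega+t\,dK\wedge dh$. Thus, if $D(gU^t)$ is symplectic at $z\in O$, then $U^t(z)$ lies in
$$
Z_t=O\cap\{g^*\omega=\omega-t\,dK\wedge dh\}.
$$
The sets $Z_t$ are pairwise disjoint, so all but countably many are null. Since $\sigma'(gU^t,g)\to 0$ as $t\to 0$, some $U=U^t$ satisfies \eqref{perturb}.

\step{2}{The induction}
Let $I_d$ be the identity map, regarded as a fibred letter of width $d$. We construct words $W_k=V_kI_{d_k}$ and numbers $\gamma_k>0$. We start with the empty word $V_1$ and $d_1=\gamma_0=1$.

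Suppose that $V_k$, $d_k$ and $\gamma_{k-1}$ are given. Apply Step 1 with $g=[V_k]$, $d=d_k/2$ and $\gamma=\gamma_{k-1}/4$. This gives a letter $U_k$, and we put $h_k=[V_k]U_k$. Since $\Symp(2n)$ is closed, there is $\kappa>0$ with
$$
|\{z\in B_k:\dist(Dh_k(z),\Symp(2n))\leq\kappa\}|<2^{-k}.
$$
By Chebyshev's inequality we can fix $0<\gamma_k\leq\gamma_{k-1}/2$ such that
\begin{equation}\label{stable}
\sigma'(f,h_k)\leq\gamma_k\quad\Longrightarrow\quad|\{z\in B_k: Df(z)\in\Symp(2n)\}|<2^{1-k}.
\end{equation}

Let $V_{k+1}$ be given by Proposition~\ref{refinement}, applied to $V_kU_k$ with $\eps=\gamma_k/4$. By \eqref{concat} we can choose $d_{k+1}\leq d_k/2$ so small that $W_{k+1}$ and $W_{k+1}^{-1}$ have radius less than $\gamma_k$. A product of two homeomorphisms of displacement at most $d_k$ has displacement at most $2d_k$. Therefore
$$
\V(W_{k+1})\subset\V(V_kU_kI_{d_k/2})\subset\V(W_k).
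$$

\step{3}{Conclusion}
We have $\sigma'([W_k],h_k)<\gamma_{k-1}/4$ and $\sigma'(h_k,[W_{k+1}])<\gamma_k/4$. So Lemma~\ref{converge} applies with the metric $\sigma'$. Let $f$ be the limit. Since $\sigma'(h_l,h_{l+1})<\gamma_l/2$, we get
$$
\sigma'(f,h_k)\leq\sum_{l\geq k}\gamma_l/2\leq\gamma_k
$$
for every $k$. By \eqref{stable} the set where $Df$ is symplectic has measure zero.\qed

\section{Proof of Theorem \ref{rigid}}\label{positive}

We blow up $f$ and restrict it to submanifolds of half the dimension, as Hencl and Mal\'y do in \cite{HM}. Where they use the linking number, we use two theorems on Lagrangian submanifolds. Lagrangian tori were used to prove the smooth Eliashberg--Gromov theorem by M\"uller \cite{M}.

\begin{thm}[Laudenbach and Sikorav \cite{LS}]\label{LSthm}
If Lagrangian embeddings of a closed $n$-manifold into $\rn$ converge uniformly to a smooth embedding, then that embedding is Lagrangian.
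\end{thm}

\begin{thm}[Gromov \cite{G}]\label{Gthm}
Every closed embedded exact Lagrangian submanifold of $T^*\mathbb T^n$ meets the zero section.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{rigid}]
For almost every $z_0\in\Omega$ the maps
$$
f_r(z)=\frac{f(z_0+rz)-f(z_0)}{r}
$$
converge in $W^{1,p}(B_2)$, as $r\to 0$, to the linear map $A=Df(z_0)$. This follows from the $L^p$ differentiability of Sobolev functions \cite[Section 6.1]{EG} and the Lebesgue differentiation theorem. We fix such a point and prove that $A$ is symplectic.

By rescaling the symplectic embeddings which approximate $f$, we find symplectic embeddings $\phi_r:B_2\to\rn$ with $|\phi_r-f_r|\leq r$. They preserve volume and converge to $A$ in measure. Hence every neighbourhood of $A(\overline{B_1})$ has measure at least $|B_1|$, and $A$ is invertible.

\step{1}{Uniform convergence on a torus}
Let $L\subset B_1$ be the image of a product of $n$ round circles under a unitary map. It is a Lagrangian torus. Since $p>n=\dim L$, the Sobolev embedding on $L$ and Fubini's theorem give
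$$
\int_{B_{1/2}}\sup_{z\in L}|u(z+v)|^p\,dv\leq C\|u\|^p_{W^{1,p}(B_{3/2})}
$$
for smooth $u$. By mollification the same holds for continuous $u\in W^{1,p}(B_2)$. Taking $u=f_r-A$, we find $v_r\in B_{1/2}$ such that the Lagrangian embeddings
$$
\iota_r:L\to\rn,\qquad\iota_r(z)=\phi_r(z+v_r)-Av_r,
$$
converge uniformly to $A|_L$.

\step{2}{The map $A$ is conformally symplectic}
By Theorem~\ref{LSthm} the torus $A(L)$ is Lagrangian. Every Lagrangian subspace is a tangent space of some torus $L$ as above. So $A$ maps Lagrangian subspaces to Lagrangian subspaces. Any two $\omega$-orthogonal vectors lie in a Lagrangian subspace, and therefore $\omega(u,v)=0$ implies $\omega(Au,Av)=0$.

Write $\omega(Au,Av)=\omega(Mu,v)$ with $M$ linear. Then every non-zero vector is an eigenvector of $M$. Hence $A^*\omega=c\,\omega$ for some constant $c$.

\step{3}{The constant is one}
This step is the argument of Benci and Sikorav, see \cite{S}. Identify $T^*L$ with $\mathbb T^n\times\er^n$, with coordinates $(\vartheta,\xi)$. By Weinstein's neighbourhood theorem, $A|_L$ extends to a diffeomorphism $\Phi$ from a neighbourhood of the zero section onto a neighbourhood of $A(L)$, with $\Phi^*\omega=d(\xi\cdot d\vartheta)$.

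The Lagrangian embeddings $\Phi^{-1}\circ\iota_r=(\vartheta_r,\xi_r)$ converge uniformly to the inclusion of the zero section. For small $r$ the map $\vartheta_r$ is homotopic to the identity. So there is $a_r\in\er^n$ such that the closed form $(\xi_r-a_r)\cdot d\vartheta_r$ is exact. By Theorem~\ref{Gthm} the function $\xi_r-a_r$ has a zero, and hence $a_r\to 0$. Thus the periods of $\xi_r\cdot d\vartheta_r$ tend to zero.

Let $\lambda$ be a primitive of $\omega$ on $\rn$, and let $\gamma$ be a loop in $L$ with $\int_\gamma\lambda\neq 0$. The form $\Phi^*\lambda-\xi\cdot d\vartheta$ is closed. For small $r$ it therefore has the same integral over the homotopic loops $\Phi^{-1}\circ\iota_r\circ\gamma$ and $\gamma$. It follows that
$$
\int_{\iota_r\circ\gamma}\lambda\ \longrightarrow\ \int_{A\circ\gamma}\lambda=c\int_\gamma\lambda .
$$
On the other hand $\iota_r$ extends to a symplectic embedding of $B_1$. By Stokes' theorem the left-hand side equals $\int_\gamma\lambda$ for every $r$. Hence $c=1$.
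\end{proof}

\begin{remark}\label{gap}
Our results leave Question~\ref{question} open for $n-1<p\leq n$ when $n\geq 3$, and for $1\leq p\leq 2$ when $n=2$. The exponent $n-1$ enters only in Step 5 of the proof of Proposition~\ref{shear}. One symplectic plane is needed for the motion, which leaves $n-1$ planes from which $\ell$ can be read. A counterexample with larger $p$ would need a different basic construction.
\end{remark}

\end{document}
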